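# The Square-Root Threshold for Counting Small Sub-Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bressan, Brinkmann, Dell, Roth, and Wellnitz showed that the copies of a hypergraph $H$ in a hypergraph $G$ can be counted in time $f(H)\cdot\|G\|^{\sigma^*(H)+O(1)}$, where $\sigma^*$ is the fractional co-independent edge-cover number. Their lower bound on the exponent has order $\sqrt[4]{\sigma^*}$ and assumes the Exponential Time Hypothesis (ETH). We show that the best lower bound in terms of $\sigma^*$ is the square root, up to a polylogarithmic factor.

No recursively enumerable family with unbounded $\sigma^*$ admits the exponent $o(\sqrt{\sigma^*}/\log^{7/2}\sigma^*)$, unless $k$-cliques can be counted in time $f(k)\,n^{o(k)}$. This assumption is weaker than ETH and survives its recently announced refutations. Conversely, we construct a family for which the exponent $\sqrt{\sigma^*}+O(1)$ suffices.

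The lower bound rests on an unconditional structural theorem: every hypergraph has a quotient of clique embedding power $\Omega(\sqrt{\sigma^*}/\log^{7/2}\sigma^*)$.

## 1 Introduction

How long does it take to count the copies of a small pattern $H$ in a large host $G$? For graphs, Curticapean and Marx [CM14] tied the answer to the vertex-cover number of $H$. Bressan, Brinkmann, Dell, Roth, and Wellnitz [BBDRW25] found the corresponding invariant for hypergraphs. Their *fractional co-independent edge-cover number* $\sigma^*(H)$ is the least fractional edge-cover number of a vertex set whose complement meets each edge at most once.

For a family $\mathcal H$, the problem $\#\mathrm{Sub}(\mathcal H)$ takes $H\in\mathcal H$ and a hypergraph $G$, and asks how many sub-hypergraphs of $G$ are isomorphic to $H$. The first main theorem of [BBDRW25] solves this problem in time $f(H)\cdot\|G\|^{\sigma^*(H)+O(1)}$. When $\sigma^*$ is unbounded on $\mathcal H$, it also rules out the exponent $o(\sqrt[4]{\sigma^*(H)})$ under ETH.

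These two bounds are far apart. Moreover, refutations of ETH were announced in October 2026 [Cla26, Ope26]. We therefore study the following question.

> What is the best lower bound on the exponent of $\#\mathrm{Sub}(\mathcal H)$, in terms of $\sigma^*$, that holds for every family $\mathcal H$?

Our assumption is the **Clique Hypothesis**: there is no computable $f$ such that the $k$-cliques of an $n$-vertex graph can be counted in time $f(k)\,n^{o(k)}$. It follows from ETH [CHKX06] and makes no claim about the constant in the exponent. Even its decision version is consistent with the new algorithms; see [LV26].

**Main Theorem 1.** *Let $\mathcal H$ be a recursively enumerable family of hypergraphs with $\sigma^*(\mathcal H)=\infty$. Unless the Clique Hypothesis fails, there is no computable $f$ such that $\#\mathrm{Sub}(\mathcal H)$ is solvable in time*
$$f(H)\cdot\|G\|^{\,o\left(\sqrt{\sigma^*(H)}\,/\,\log^{7/2}\sigma^*(H)\right)}.$$

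**Main Theorem 2.** *For all integers $r\ge2$ and $1\le s\le r$ there is a hypergraph $H_{r,s}$ with $rs-1\le\sigma^*(H_{r,s})\le rs$ such that the following hold.*

- *The copies of $H_{r,s}$ in $G$ can be counted in time $f(r)\cdot\|G\|^{r+O(1)}$ for a computable $f$.*
- *Unless the Clique Hypothesis fails, no infinite recursively enumerable family of these hypergraphs admits the exponent $o(r)$.*

**Discussion of the lower bound (Main Theorem 1).** The theorem strengthens the bound of [BBDRW25] and weakens its hypothesis. Its core is a statement about the quotients $\mathcal Q(H)$ of a pattern and their clique embedding power $\operatorname{emb}$, both defined in Section 3.

**Theorem 1.1.** *Every hypergraph $H$ with sufficiently large $\sigma^*(H)$ satisfies*
$$\operatorname{emb}(\mathcal Q(H))=\Omega\big(\sqrt{\sigma^*(H)}\,/\log^{7/2}\sigma^*(H)\big).$$

**Discussion of the upper bound (Main Theorem 2).** For graphs, ETH gave a lower bound that is nearly linear in the vertex-cover number [CM14]. No such bound holds for hypergraphs, since the family $\{H_{r,r}\}$ admits the exponent $\sqrt{\sigma^*}+O(1)$ unconditionally. Varying $s$ shows that, under the Clique Hypothesis, every power of $\sigma^*$ between $1/2$ and $1$ occurs as the order of the optimal exponent.

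The two theorems thus identify $1/2$ as the exact threshold. They leave a factor $\log^{7/2}\sigma^*$ undetermined, and we do not know whether it can be removed from Main Theorem 1.

### Organisation of the paper

Section 2 outlines the proofs and Section 3 fixes notation. Section 4 turns clique embeddings into lower bounds. Section 5 proves Main Theorem 2. Section 6 proves Theorem 1.1 and Main Theorem 1.

### Related work

**Pattern counting in hypergraphs.** The fourth root in [BBDRW25] comes from Marx's lower bound for homomorphism problems [Mar13]. Lanzinger [Lan26] recently proved that unbounded submodular width forces unbounded clique embedding power, and hence $\mathrm W[1]$-hardness. Together with the reductions of [BBDRW25], this restores the boundary of fixed-parameter tractability without ETH. Our subject is the growth of the exponent beyond that boundary. We know of no earlier bound for $\#\mathrm{Sub}$ that holds for all families and exceeds the fourth root.

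**Embeddings and clique minors.** Reductions through embeddings go back to Marx [Mar13], and clique embedding power was defined by Fan, Koutris, and Zhao [FKZ23]. It is a hypergraph relative of the fractional Hadwiger number [Fox11]. Duchet and Meyniel [DM82] built clique minors by repeatedly removing small dominating sets, and Lemma 6.8 adapts this idea. Lemmas 6.5 and 6.6 are standard cut and flow arguments [LR99, GVY96], which we prove in the form we need.

## 2 Technical overview

### 2.1 Quotients and brambles

Counting copies of $H$ is as hard as counting homomorphisms from its hardest quotient. Upper bounds therefore come from tree decompositions of all quotients. Lower bounds come from a *bramble* in one quotient: a family of connected, pairwise touching sets. If every edge meets at most a $1/W$ fraction of these sets, then a $k$-clique instance can be encoded in a host of size $n^{O(k/W)}$.

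### 2.2 Upper bounds (Main Theorem 2)

The pattern $H_{r,s}$ has $s$ components, each of fractional edge-cover number $r$. Their sizes grow so fast that a single edge of one component has more vertices than all smaller components together. In any quotient, the vertices shared between components are then covered by $s$ edges. The width is at most $\max(r,s)$, although $\sigma^*$ is about $rs$.

### 2.3 Lower bounds (Main Theorem 1)

Linear programming duality gives vertex weights that sum to at most $1$ on every edge. It also gives $m=\Omega(\sigma^*)$ disjoint cliques of constant weight. We treat the weights as capacities.

Split the members of the desired bramble into $\sqrt m$ groups, and let each pair of groups meet in its own clique. The members now touch, and it remains to make them connected. If all weights are equal, identifying vertices achieves this. Otherwise, identifying a heavy vertex with a light one may overload the edges through the light vertex.

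We deal with this using *inlets*. An inlet identifies some heavy vertices with light vertices that have a common neighbour, called the terminal. All terminals carry the same load, so they can be identified with one another. The overload is harmless if the light vertices are suitably spread over independent sets.

We try to place inlets greedily. A failed attempt produces a small set that dominates almost everything, and many such sets form a large touching family. Up to logarithms, this yields a number $\kappa$ with two properties:

- there are $m/\kappa^2$ regions, in each of which sets of total mass $\kappa$ can touch pairwise;
- there are inlets for total mass $m/\kappa$.

These inlets are just enough to supply all the regions. Arranging the regions in a square gives a bramble of mass $\kappa\sqrt{m/\kappa^2}=\sqrt m$.

## 3 Preliminaries

**Hypergraphs and quotients.** A hypergraph $H=(V,E)$ has a finite vertex set and non-empty edges. We write $\|H\|=|V|+\sum_{e\in E}|e|$. Two distinct vertices are *adjacent* if some edge contains both. Cliques, independent sets, matchings, paths, and connectivity refer to this relation.

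Two vertex sets *touch* if they intersect or contain adjacent vertices. A set $D$ *dominates* $v$ if it touches $\{v\}$. A *homomorphism* maps vertices to vertices so that the image of every edge is an edge.

A *quotient* of $H$ arises by identifying the vertices in each block of a partition of $V$. Its edges are the images of the edges of $H$. The set of all quotients is $\mathcal Q(H)$. Passing to a quotient preserves connectivity and touching.

**Invariants.** For $X\subseteq V$, the number $\rho^*_H(X)$ is the minimum of $\sum_e\xi(e)$ over all $\xi\colon E\to\mathbb R_{\ge0}$ with $\sum_{e\ni v}\xi(e)\ge1$ for every $v\in X$. Here an isolated vertex, meaning one in no edge, counts as a singleton edge. We write $\mu(X)=\sum_{v\in X}\mu(v)$. By duality, $\rho^*_H(X)$ is the maximum of $\mu(X)$ over all non-negative $\mu$ with $\mu(e)\le1$ for every edge. We set
$$\sigma^*(H)=\min\{\rho^*_H(V\setminus I): I\text{ is independent}\}.$$
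The *fractional hypertree width* $\operatorname{fhw}(H)$ is the minimum, over all tree decompositions, of the largest value of $\rho_H^*$ on a bag. The value of an invariant on a family of hypergraphs is its supremum.

We use two known results. In both, $f$ is a computable function.

**Fact 3.1** ([BBDRW25, Section 4], extending [CDM17]).

1. *The number $\#\mathrm{Sub}(H\to G)$ is a linear combination of the numbers $\#\mathrm{Hom}(F\to G)$ for $F\in\mathcal Q(H)$. The coefficients are computable from $H$.*
2. *Given $H$, $F\in\mathcal Q(H)$, and $G$, one can compute $\#\mathrm{Hom}(F\to G)$ in time $f(H)\|G\|$ using at most $f(H)$ oracle queries $\#\mathrm{Sub}(H\to G')$, each with $\|G'\|\le f(H)\|G\|$.*

**Fact 3.2** ([GM14]; see [BBDRW25, Section 5]). *One can compute $\#\mathrm{Hom}(F\to G)$ in time $f(F)\cdot\|G\|^{\operatorname{fhw}(F)+O(1)}$.*

**Brambles.** We consider finite families of vertex sets in which each member has a positive rational *mass*. The mass of a family is the sum of the masses of its members. The *load* of a vertex, or of an edge, is the total mass of the members that meet it. A *random set of mass $x$* stands for the family of its outcomes, each with mass $x$ times its probability.

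A family is *touching* if its members are non-empty and touch pairwise. A *bramble* is a touching family of connected sets that contain no isolated vertices. Its *power* is its mass divided by the largest load of an edge. The *clique embedding power* $\operatorname{emb}(F)$ is the largest power of a bramble in $F$, or $0$ if there is none. An optimal bramble can be computed by solving finitely many linear programs.

After clearing denominators, a bramble is a list of $K$ sets, with repetitions allowed, of which at most $d$ meet any one edge. Its power is $K/d$, and we call $K$ its *order*.

## 4 From brambles to lower bounds

The following reduction is that of [Mar13, FKZ23], combined with Fact 3.1.

**Lemma 4.1.** *Suppose we are given $H$, a bramble of order $K$ and power $W$ in some $F\in\mathcal Q(H)$, an integer $k\ge K$, and an $n$-vertex graph $\Gamma$. Then the $k$-cliques of $\Gamma$ can be counted in time $f(H,k)\,n^{O(1+k/W)}$ with an oracle for $\#\mathrm{Sub}(H\to\cdot)$, where $f$ is computable. The algorithm makes at most $f(H,k)$ queries, each of size at most $f(H,k)\,n^{2k/W}$.*

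*Proof.* Repeat each set at most $\lceil k/K\rceil\le 2k/K$ times to obtain a list $B_1,\dots,B_k$. Every edge meets at most $2k/W$ of these sets. For a vertex or edge $y$ of $F$, let $\Omega(y)$ be the set of indices $i$ such that $B_i$ meets $y$.

We build a host $G$. Its vertices are the pairs $(v,a)$ with $v\in V(F)$ and $a\colon\Omega(v)\to V(\Gamma)$. For each $e\in E(F)$ and each injection $a\colon\Omega(e)\to V(\Gamma)$ whose image is a clique, $G$ has the edge
$$\{(v,a|_{\Omega(v)}):v\in e\}.$$
Then $\|G\|\le\|F\|\,n^{2k/W}$, and $\chi(v,a)=v$ is a homomorphism from $G$ to $F$.

Consider a homomorphism $h\colon F\to G$ with $\chi\circ h=\mathrm{id}$, and write $h(v)=(v,a_v)$. Since $B_i$ is connected, $a_v(i)$ is the same vertex $x_i$ for all $v\in B_i$. Since $B_i$ and $B_j$ touch, some edge meets both. Hence $x_i$ and $x_j$ are adjacent for $i\ne j$. Conversely, every ordered $k$-clique arises from exactly one such $h$.

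If $\chi\circ h$ is surjective, then it is an automorphism of $F$. By inclusion–exclusion, the number $N$ of $k$-cliques therefore satisfies
$$|\mathrm{Aut}(F)|\cdot k!\cdot N=\sum_{I\subseteq V(F)}(-1)^{|I|}\,\#\mathrm{Hom}\big(F\to G-\chi^{-1}(I)\big),$$
where deleting a vertex also deletes its edges. Fact 3.1(2) evaluates each term. ∎

**Theorem 4.2.** *Let $\mathcal H$ be recursively enumerable, and let $p\colon\mathcal H\to\mathbb Q_{\ge0}$ be computable and unbounded. Let $\psi(x)\to\infty$, and suppose that $\operatorname{emb}(\mathcal Q(H))\ge\psi(p(H))$ whenever $p(H)$ is large. If $\#\mathrm{Sub}(\mathcal H)$ is solvable in time $f(H)\,\|G\|^{g(p(H))}$ with $f$ computable and $g=o(\psi)$, then the Clique Hypothesis fails.*

*Proof.* We may assume $g\ge1$. Given $k$, run the enumeration of $\mathcal H$ for $k$ steps. For each pattern produced, compute a bramble of maximum power among its quotients. Among the patterns whose bramble has order at most $k$, let $H_k$ maximise $p$. For all but finitely many $k$ such a pattern exists, and the remaining $k$ are handled by brute force.

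We have $p(H_k)\to\infty$. Apply Lemma 4.1 to $H_k$ and answer the queries with the assumed algorithm. This counts $k$-cliques in time $f'(k)\,n^{O(1+kg/\psi)}$, where $f'$ is computable and $g,\psi$ are evaluated at $p(H_k)$. The exponent is $o(k)$. ∎

If $f$ is an arbitrary function, the same proof gives time $f'(k)\,n^{o(k)}$ for some function $f'$, which ETH also excludes.

## 5 Upper bounds for #Sub

Put $t_j=(r+1)^j$. Let $V_1,\dots,V_s$ be disjoint sets with $|V_j|=rt_j$. The hypergraph $H_{r,s}$ has vertex set $V_1\cup\dots\cup V_s$. Its edges are all $t_j$-element subsets of $V_j$, for $j=1,\dots,s$.

**Lemma 5.1.** *We have $rs-1\le\sigma^*(H_{r,s})\le rs$ and $\operatorname{emb}(H_{r,s})\ge r$.*

*Proof.* A set of $q\ge t_j$ vertices of $V_j$ has fractional edge-cover number $q/t_j$. Indeed, an edge covers at most $t_j$ of them, and uniform weights on the $t_j$-subsets attain this bound. The independent sets are those with at most one vertex in each $V_j$. Hence $\sigma^*=\sum_j(r-1/t_j)$, which lies in $[rs-1,rs]$.

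The singletons of $V_1$, each with mass $1$, form a bramble of power $rt_1/t_1=r$. ∎

**Lemma 5.2.** *Every quotient $F$ of $H_{r,s}$ satisfies $\operatorname{fhw}(F)\le r$.*

*Proof.* Let $V_j'$ be the image of $V_j$ in $F$. Put $S_j=V_j'\cap\bigcup_{i<j}V_i'$ and $S=\bigcup_jS_j$. Then
$$|S_j|\le\sum_{i<j}rt_i<t_j.$$
Choose a preimage in $V_j$ for each vertex of $S_j$, and extend these preimages to a $t_j$-subset of $V_j$. The image of this subset is an edge of $F$ containing $S_j$. Thus $s\le r$ edges cover $S$. Each $V_j'$ is also covered by $r$ edges.

Every edge of $F$ lies in some $V_j'$, and a vertex lying in two of these sets belongs to $S$. So the star with central bag $S$ and leaf bags $V_1',\dots,V_s'$ is a tree decomposition of width at most $r$. ∎

*Proof of Main Theorem 2.* The algorithm follows from Lemma 5.2, Fact 3.1(1), and Fact 3.2. The lower bound follows from Lemma 5.1 and Theorem 4.2, with $p(H_{r,s})=r$ and $\psi(x)=x$. ∎

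## 6 Lower bounds for #Sub

Fix $H=(V,E)$, and let $X$ be the complement of a maximum independent set. Then $X$ contains no isolated vertices. Put
$$\rho=\rho_H^*(X)\ge\sigma^*(H),\qquad m=\lceil\rho/2\rceil,\qquad L=\log_2m.$$
We assume that $m$ is sufficiently large, and all implied constants are absolute. For Theorem 1.1 it suffices to show $\operatorname{emb}(\mathcal Q(H))=\Omega(\sqrt m/L^{7/2})$.

### 6.1 Cliques and weights

**Lemma 6.1.** *There are disjoint cliques $A_1,\dots,A_m\subseteq X$ and a function $\mu$ on $V$ with the following properties.*

1. *The value $\mu(v)$ is a power of two for $v\in A=\bigcup_iA_i$, and is zero elsewhere.*
2. *We have $\mu(e)\le1$ for every edge $e$, and $1/4\le\mu(A_i)\le1$ for every $i$.*

*Proof.* Let $\xi$ and $\mu_0$ be optimal primal and dual solutions for $\rho_H^*(X)$. Suppose fewer than $m$ cliques have been chosen, each inside an edge. The rest $U$ of $X$ has $\mu_0(U)>\rho/2$. Since
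$$\sum_e\xi(e)\,\mu_0(e\cap U)\ge\mu_0(U),$$
some edge has $\mu_0(e\cap U)>1/2$. The vertices of $e\cap U$ with positive $\mu_0$ form the next clique. Finally, round $\mu_0$ down to powers of two on $A$. ∎

From now on, *weight* always refers to $\mu$. We have $m/4\le\mu(A)\le m$. We first treat the case in which much of the weight lies on few scales.

**Lemma 6.2.** *If the vertices of weight at least $m^{-9}$ have total weight at least $m/8$, then $\operatorname{emb}(\mathcal Q(H))=\Omega(\sqrt m/L)$.*

*Proof.* We begin with a simple construction.

**Claim 6.3.** *Suppose $H$ has $p$ disjoint cliques with $2q$ vertices each, and no edge contains more than $d$ of these vertices. Then $\operatorname{emb}(\mathcal Q(H))\ge q\lfloor\sqrt p\rfloor/d$.*

*Proof of the claim.* Let $k=\lfloor\sqrt p\rfloor$, and index $k^2$ of the cliques by $[k]^2$. Label the vertices of clique $(i,j)$ by $(i,1),\dots,(i,q),(j,1),\dots,(j,q)$. Identify vertices with equal labels. The resulting $kq$ vertices are pairwise adjacent, and an edge contains at most $d$ of them. ◁

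By pigeonhole, there is a $t$ such that $S=\{v:\mu(v)=1/t\}$ has $|S|\ge tm/(80L)$. An edge contains at most $t$ vertices of $S$.

**Case 1: $|S|\ge4m$.** Put $q=\lfloor|S|/(4m)\rfloor\ge t/(640L)$. Cut each $A_i\cap S$ into sets of size $2q$. Fewer than $2qm\le|S|/2$ vertices are left over, so we obtain at least $m$ cliques. Claim 6.3 with $d=t$ gives the bound.

**Case 2: $|S|<4m$.** Now $t=O(L)$. If $S$ contains a matching with at least $|S|/4$ pairs, then Claim 6.3 with $q=1$ and $d=t$ gives $\Omega(\sqrt{|S|}/t)=\Omega(\sqrt m/L)$.

Otherwise, $S$ contains an independent set $I$ with $|I|\ge|S|/2$. As in [BBDRW25], we match $I$ into $V\setminus X$. Each $I'\subseteq I$ has at least $|I'|$ neighbours in $V\setminus X$, since otherwise exchanging these neighbours for $I'$ would enlarge a maximum independent set. Hall's theorem gives the matching. An edge contains at most two of its vertices, so Claim 6.3 gives $\Omega(\sqrt{m/L})$. ∎

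### 6.2 Clusters

**Definition 6.4.** Put $h=1/(12L)$. A *cluster* is a non-empty set $C\subseteq A$ such that every partition $C=P\cup S\cup Q$ in which $P$ and $Q$ do not touch satisfies
$$\mu(S)\ge h\min(\mu(P),\mu(Q)).$$
The *strength* $\operatorname{str}(C)$ is the largest mass of a touching family of subsets of $C$ that has load at most $\mu(v)$ at every vertex $v$. The members need not be connected.

Clusters are connected. Note also that a clique $A_i$ meets at most one set in any collection of pairwise non-touching sets.

**Lemma 6.5.** *Every $U\subseteq A$ with $\mu(U)\ge4$ contains pairwise non-touching clusters of total weight at least $\mu(U)/2$.*

*Proof.* Start with the collection $\{U\}$. While some member of weight at least $1/m$ is not a cluster, take a violating partition with $\mu(P)\le\mu(Q)$. Replace the member by $P$ and $Q$, and delete $S$. Charge $h\mu(v)$ to each $v\in P$. This pays for $\mu(S)$.

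Whenever a vertex is charged, the weight of its set at least halves, starting from a value in $[1/m,m]$. So each vertex is charged at most $2L+1$ times, and the deleted weight is at most $\mu(U)/4$. The final sets are non-empty and pairwise non-touching, so there are at most $m$ of them. Those of weight below $1/m$ have total weight at most $1\le\mu(U)/4$. The others are clusters. ∎

**Lemma 6.6.** *There is a $\lambda=O(L^2)$ with the following property. In every cluster $C$, each non-empty $T\subseteq C$ can be extended to a random connected set $\widehat T\subseteq C$. If a family of sets $T$ has load at most $x\mu(v)$ at every vertex $v$, then the family of their extensions has load at most $x\lambda\mu(v)$ at every $v$.*

*Proof.* Let $R=\mu(C)$. We find random $u$–$v$ paths $P_{uv}$ in $C$ such that
$$\sum_{u,v\in C}\mu(u)\mu(v)\Pr[z\in P_{uv}]\le\lambda R\,\mu(z)\qquad\text{for all }z\in C.\tag{1}$$
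This suffices: draw $v$ with probability $\mu(v)/R$, and take $\widehat T=\bigcup_{u\in T}P_{uv}$.

Let $\ell\colon C\to\mathbb R_{\ge0}$ satisfy $\sum_v\mu(v)\ell(v)=R$. The length of a path is the sum of $\ell$ over its vertices. By the minimax theorem, (1) follows if, for every such $\ell$, two independent samples from $\mu/R$ have expected distance $O(L^2)$. The probabilities in (1) can be taken rational, since (1) is a linear system.

*Finding a heavy ball.* Put $\Delta=16\ln(m+1)/h$, and start with $C'=C$. We process $i=1,\dots,m$, skipping $i$ if $A_i\cap C'=\emptyset$. Let $\delta(v)$ be the least length of a path in $C'$ from $A_i\cap C'$ to $v$. For $x\ge0$, define subsets of $C'$ by
$$P_x=\{v:\delta(v)\le x\},\qquad S_x=\{v:\delta(v)-\ell(v)\le x<\delta(v)\}.$$
The set $P_x\cup S_x$ contains $A_i\cap C'$ and all neighbours of $P_x$ in $C'$. Moreover,
$$\operatorname{vol}(x):=\frac Rm+\int_0^x\mu(S_y)\,dy\ \le\ \frac Rm+\sum_{v\in P_x\cup S_x}\mu(v)\ell(v).$$
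Thus $\ln\operatorname{vol}$ increases by at most $\ln(m+1)$ in total. Hence some $x\le\Delta$ satisfies $\mu(S_x)\le h\operatorname{vol}(x)/16$. Record the ball $P_x$, and remove $P_x\cup S_x$ from $C'$.

At the end, $C'$ is empty. The recorded balls do not touch one another. Each has diameter at most $2\Delta$, because $A_i$ is a clique. The chosen volumes sum to at most $2R$, so the vertices outside the balls have weight at most $hR/8$.

Suppose every ball has weight at most $R/2$. Then some union of balls has weight in $[R/4,R/2]$, and the other balls have weight at least $3R/8$. This contradicts Definition 6.4. So some ball $P^*$ has weight greater than $R/2$.

*Distances to the ball.* Now let $\delta(v)$ be the least length of a path in $C$ from $P^*$ to $v$, not counting its first vertex. Define $P_x,S_x\subseteq C$ as above, and let $Q_x$ be the rest of $C$. Since $\mu(P_x)>R/2$, we have $\mu(Q_x)\le\mu(S_x)/h$. Therefore
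$$\sum_v\mu(v)\delta(v)=\int_0^\infty\mu(S_x\cup Q_x)\,dx\le(1+1/h)R.$$
The distance between $u$ and $v$ is at most $\delta(u)+2\Delta+\delta(v)$. Its expectation is at most $2\Delta+2(1+1/h)=O(L^2)$. ∎

We next give two lower bounds on strength. The first uses the cliques $A_i$, and the second uses domination.

**Lemma 6.7.** *If a cluster $C$ of weight $R$ meets exactly $m_C$ of the cliques $A_i$, then $R/(8\sqrt{m_C})\le\operatorname{str}(C)\le R$.*

*Proof.* The upper bound holds because every member contains a vertex.

A *cell* is a non-negative multiple of $\mu|_{A_i\cap C}$, for some $i$, whose values sum to $R/(2m_C)$. From the $i$-th clique we can take $\lfloor2m_C\,\mu(A_i\cap C)/R\rfloor$ cells. This gives at least $m_C$ cells whose sum is pointwise at most $\mu$.

Arrange $k^2$ cells in a square, where $k=\lfloor\sqrt{m_C}\rfloor$. For each $j\in[k]$, form a random set of mass $R/(4m_C)$ by drawing one vertex from each cell in row $j$ or column $j$, with probability proportional to its value in the cell. Any two outcomes have vertices in a common cell, so they touch. Each cell serves at most two indices $j$, so the loads are at most $\mu$. The total mass is $kR/(4m_C)\ge R/(8\sqrt{m_C})$. ∎

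In the next lemma, the sets may fail to dominate a few vertices. We remove these exceptions by joining the sets in pairs.

**Lemma 6.8.** *Let $C$ be a cluster whose vertices have weight at most $\theta$. Let $C_0\subseteq C$ have weight $R_0$, and let $p>0$ and $q\ge1$ satisfy $48q^2\theta\max(p,1)\le R_0$. Suppose every $C'\subseteq C_0$ contains a set of size at most $p$ that dominates all but at most $q$ vertices of $C'$. Then $\operatorname{str}(C)\ge R_0/(10p)$.*

*Proof.* Take a large power of two $T$, and give each $v\in C_0$ exactly $T\mu(v)$ tokens. Put $K=\lfloor TR_0/(2p)\rfloor$.

For $i=1,\dots,K$, let $C_i$ be the set of vertices that still have a token. Choose $D_i\subseteq C_i$ of size at most $p$ that dominates $C_i\setminus Z_i$, where $|Z_i|\le q$. Remove one token from each vertex of $D_i$. At least half of the tokens always remain. Thus $\mu(C_i)\ge R_0/2>q\theta$, and so $D_i\ne\emptyset$.

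Let $Z^*$ consist of the vertices that lie in more than $K/(4q)$ of the sets $Z_i$. Then $|Z^*|\le4q^2$. Call $i$ *good* if $D_i\cap Z^*=\emptyset$. At most $4q^2\theta T\le K/4$ indices are not good.

Say that $i$ and $j$ *conflict* if $Z_i\cap Z_j\not\subseteq Z^*$. Each index conflicts with at most $K/4$ others. We can therefore greedily form at least $(K/2-1)/2$ disjoint pairs of good indices that do not conflict.

For each pair $\{i,j\}$, give $D_i\cup D_j$ the mass $1/T$. The load of each vertex $v$ is at most $\mu(v)$. For large $T$, the total mass is at least $R_0/(10p)$.

It remains to check that the family is touching. Take pairs $i<j$ and $i'<j'$ with $j<j'$, and let $v\in D_{j'}$. Then $v\in C_i\cap C_j$. Since $v\notin Z^*$, it does not lie in both $Z_i$ and $Z_j$. Hence $D_i\cup D_j$ dominates $v$. ∎

### 6.3 Inlets

In this subsection we assume that the vertices of weight below $m^{-9}$ have total weight at least $m/8$.

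**Lemma 6.9.** *There are powers of two $\kappa,\theta,\omega$ and two collections of clusters, called coarse and fine, with the following properties.*

1. *All these clusters are disjoint. Each collection is pairwise non-touching and has total weight $\Omega(m/L^2)$.*
2. *We have $\kappa=\Omega(1/L)$. Each of the clusters satisfies $\kappa\le\operatorname{str}(C)<2\kappa$ and $\kappa\le\mu(C)=O(L\kappa^2)$.*
3. *Vertices of fine clusters have weight at most $\theta$, and $\theta<m^{-9}$.*
4. *We have $\omega<4m^{-9}$. With $M=4\theta^{-1/3}$, each vertex $u$ of a coarse cluster satisfies $\max(\theta,\omega/M)\le\mu(u)\le\omega/4$.*

*Proof.* Put $N=\lceil8L\rceil$ and $w=m/(16N)$. Sort the vertices of $A$ of weight below $m^{-9}$ by non-increasing weight. Cut $N$ consecutive layers from this list, each of weight between $w$ and $2w$.

Apply Lemma 6.5 to each layer, and discard the clusters with $\mu(C)<m_C/(64N)$. Within a layer $\sum_Cm_C\le m$, so clusters of total weight at least $w/4$ remain. By Lemma 6.7, each of them satisfies
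$$\mu(C)\le2^{12}N\operatorname{str}(C)^2\qquad\text{and}\qquad\frac1{512N}\le\operatorname{str}(C)\le m.$$
The strengths thus fall into at most $2L$ dyadic ranges. In each layer, choose a range whose clusters have total weight at least $w/(8L)$. Since $N>6L$, four layers choose the same range $[\kappa,2\kappa)$. Keep only their clusters in that range.

The last of the four layers supplies the fine clusters. Let $\theta$ be the largest vertex weight in that layer. For each of the other three layers, consider the ratio of its largest to its smallest vertex weight. Since the list was sorted, the three ratios have product at most $1/\theta$. So one ratio is at most $\theta^{-1/3}$. That layer supplies the coarse clusters, and we let $\omega$ be four times its largest vertex weight. ∎

**Definition 6.10.** An *inlet* of a coarse cluster $C$ is a triple $(Y,\varphi,z)$ such that:

- $Y\subseteq C$ and $\omega/4\le\mu(Y)\le\omega$;
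- $\varphi$ maps $Y$ injectively into a fine cluster;
- $z$ is a further vertex of that fine cluster and is adjacent to all of $\varphi(Y)$.

The vertices of $\varphi(Y)$ are the *ports*, and $z$ is the *terminal*. The port $\varphi(u)$ has *cost* $\mu(u)$, and the terminal has cost $\omega$. Inlets are *disjoint* if their sets $Y\cup\varphi(Y)\cup\{z\}$ are disjoint. Given disjoint inlets, the cost of an edge is the total cost of the ports and terminals in it.

**Lemma 6.11.** *Let $1\le a\le m$ be an integer. Let $Y^*$ be a subset of a coarse cluster with $\mu(Y^*)\ge a\omega$, and let $C'$ be a subset of a fine cluster. Then at least one of the following holds.*

1. *There are $\lceil a/2\rceil$ disjoint inlets with $Y\subseteq Y^*$ whose ports and terminals lie in $C'$. These ports and terminals have total weight at most $a\omega$, and every edge has cost at most $2\omega$.*
2. *Some subset of $C'$ of size at most $2L(a-1)$ dominates all but at most $2mM$ vertices of $C'$.*

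*Proof.* List $Y^*$ by non-increasing weight. Starting at $0$, lay out consecutive half-open intervals of lengths $\mu(u)/\omega$. These lengths are non-increasing powers of two and are at most $1/4$. Hence each interval starts at a multiple of its length.

For $j\in[a]$, let $Y_j$ contain the vertices whose intervals lie in $[j-1,j)$. Translate these intervals to intervals $J_u\subseteq[0,1)$. Then $|Y_j|\le M$. The intervals of $Y_j$ partition $[0,1)$, and this partition refines those of $Y_1,\dots,Y_{j-1}$.

We build a partial injection $\varphi\colon Y_1\cup\dots\cup Y_a\to C'$ in $a$ steps. We maintain that, for every $x\in[0,1)$, the set
$$I(x)=\{\varphi(u):x\in J_u\text{ and }\varphi(u)\text{ is defined}\}$$
is independent. At the start of step $j$, the set $I(x)$ is constant on each $J_u$ with $u\in Y_j$. Denote it by $I_u$.

In step $j$ we make a separate attempt for each clique $A_i$. The attempt goes through all $u\in Y_j$. Whenever possible, it maps $u$ to a vertex of $A_i\cap C'$ that has no neighbour in $I_u$ and was not used in an earlier step or earlier in this attempt. The attempt *succeeds* if the intervals of the mapped vertices have total length at least $1/2$. If some attempt succeeds, we keep one such attempt and continue.

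**Case 1: all attempts fail in some step.** Let $Z$ contain the vertices used in earlier steps or in any of the $m$ attempts. Then $|Z|\le2mM$.

If the attempt for $A_i$ leaves $u$ unmapped, then $I_u$ dominates $(A_i\cap C')\setminus Z$. So, for each $i$, a uniformly random $x$ gives a set $I(x)$ that dominates $(A_i\cap C')\setminus Z$ with probability greater than $1/2$. By a union bound, there are $\lfloor L\rfloor+1\le2L$ points $x$ whose sets $I(x)$ together dominate $C'\setminus Z$. Each has size at most $a-1$. This gives outcome 2.

**Case 2: all steps succeed.** The average of $|I(x)|$ is at least $a/2$. Fix $x^*$ with $|I(x^*)|\ge\lceil a/2\rceil$, and choose $\lceil a/2\rceil$ vertices of $I(x^*)$. They come from different steps.

Suppose $z=\varphi(u)$ is such a vertex and $u\in Y_j$. Let $Y$ consist of the mapped vertices of $Y_j$ other than $u$. Then $\mu(Y)\ge\omega/2-\omega/4$. Since $\varphi(Y)\cup\{z\}$ lies in one clique $A_i$, the triple $(Y,\varphi|_Y,z)$ is an inlet.

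An edge contains at most one vertex of each $I(x)$. So its ports correspond to disjoint intervals, and cost at most $\omega$ in total. It also contains at most one terminal. Finally, $\mu(\varphi(u))\le\theta\le\mu(u)$ for all mapped $u$, so the ports and terminals have total weight at most $a\omega$. This gives outcome 1. ∎

Put $b=\lfloor\kappa/(8\omega)\rfloor$. By Lemma 6.9, we have $b\ge m$ and $b\omega\ge\kappa/16$.

**Lemma 6.12.** *There is an absolute constant $\varepsilon>0$ with the following property. For*
$$k=\Big\lfloor\frac{\varepsilon\sqrt m}{L^{3/2}\kappa}\Big\rfloor,$$
*there are $k^2$ coarse clusters with $2b$ inlets each, such that all these inlets are disjoint and every edge has cost at most $2$.*

*Proof.* Fix a constant $c\ge80$ such that $cL\kappa\ge2$. For a fine cluster $C$ of weight $R$, put
$$\beta=\frac R{cL\kappa},\qquad a=\lceil\beta\rceil,\qquad n_C=\Big\lfloor\frac\beta{a\omega}\Big\rfloor.$$
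Then $1/(cL)\le\beta\le R/2$ and $a\le m$. Since $\omega<4m^{-9}$, we also have $\beta/(2a\omega)\le n_C\le1/\omega$.

**Claim 6.13.** *If $C_0\subseteq C$ has weight at least $R/2$, then outcome 1 of Lemma 6.11 holds for $C_0$ and every admissible $Y^*$.*

*Proof of the claim.* Otherwise, outcome 2 holds for every subset of $C_0$. We apply Lemma 6.8 with $p=2L\beta=2R/(c\kappa)$ and $q=2mM$. Its numerical condition holds for large $m$, because
$$q^2\theta=64m^2\theta^{1/3}\le64/m\qquad\text{and}\qquad\max(p,1)=O(LR).$$
It gives $\operatorname{str}(C)\ge R/(20p)=c\kappa/40\ge2\kappa$, contradicting Lemma 6.9. ◁

Call the inlets from one application of the claim a *batch*. We draw $n_C$ batches from each fine cluster $C$, always taking $C_0$ to be its unused part. These batches use weight at most $n_Ca\omega\le R/2$, so the claim remains applicable.

We supply the coarse clusters one at a time. Each batch is drawn with $Y^*$ equal to the unused part of the current coarse cluster. We move on once that cluster has at least $2b$ inlets. Until then, its used part has weight below $2b\omega\le\kappa/4$. So $\mu(Y^*)\ge3\kappa/4\ge m\omega$, as required. Each coarse cluster receives fewer than $2b+m\le3b$ inlets, and we discard the surplus.

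A fine cluster offers at least $n_Ca/2\ge\beta/(4\omega)$ inlets. By Lemma 6.9(1), the fine clusters together offer $\Omega(m/(L^3\kappa\omega))$ inlets. Dividing by $3b$ gives $\Omega(m/(L^3\kappa^2))$. By Lemma 6.9(1) and (2), the number of coarse clusters is also $\Omega(m/(L^3\kappa^2))$. Hence, for a suitable $\varepsilon$, at least $k^2$ clusters are fully supplied.

An edge meets at most one fine cluster $C$. Its cost is therefore at most $2\omega n_C\le2$. ∎

### 6.4 Assembling the bramble

*Proof of Theorem 1.1.* By Lemma 6.2, we may work under the assumption of Section 6.3. Take $k$ from Lemma 6.12.

**Case 1: $k=0$.** Then $\kappa=\Omega(\sqrt m/L^{3/2})$. Take a touching family attaining the strength of a coarse cluster, and make its members connected by Lemma 6.6. The result is a bramble in $H$ of mass at least $\kappa$. Every edge has load at most $\lambda$, so the power is $\Omega(\sqrt m/L^{7/2})$.

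**Case 2: $k\ge1$.** Index the supplied clusters as $C_{ij}$ for $i,j\in[k]$. In each of them, fix a touching family attaining its strength. Label the $2b$ inlets of $C_{ij}$ by
$$(i,1),\dots,(i,b),\ (j,1),\dots,(j,b).$$
Let $F$ be the quotient that identifies each $u\in Y$ with $\varphi(u)$, for every inlet, and identifies all terminals whose inlets have the same label.

For each of the $kb$ labels $y$, we define a random set $B_y$ of mass $\omega$. For every inlet $(Y,\varphi,z)$ with label $y$, belonging to a cluster $C$, do the following.

1. Draw $u\in Y$ with probability $\mu(u)/\mu(Y)$.
2. Draw a member $D$ of the fixed touching family of $C$, with probability proportional to its mass.
3. Extend $D\cup\{u\}$ to a random connected subset of $C$ by Lemma 6.6.

Let $B_y$ consist of the images of these connected sets in $F$, together with the terminal with label $y$.

*The sets form a bramble.* Each connected piece of $B_y$ contains a vertex $u$ that was identified with a port, and this port is adjacent to the terminal. So $B_y$ is connected. Any outcomes for the labels $(i,x)$ and $(j,x')$ both contain the image of a member of the touching family of $C_{ij}$. So they touch. The total mass is $kb\omega\ge k\kappa/16$.

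*The loads are small.* Consider a vertex $v$ of a supplied cluster $C$. The sets $D$ give it load at most
$$2b\omega\,\mu(v)/\operatorname{str}(C)\le\mu(v)/4.$$
The vertex $v$ lies in at most one set $Y$, so the vertices $u$ add at most $\omega\mu(v)/\mu(Y)\le4\mu(v)$. After extension, the load of $v$ is at most $5\lambda\mu(v)$.

In $F$, a port has the load of its partner, which is at most $5\lambda$ times its cost. A terminal has load $\omega$, which equals its cost. All remaining vertices have load $0$. Hence the image of an edge $e$ has load at most
$$5\lambda\mu(e)+5\lambda\operatorname{cost}(e)\le15\lambda.$$
The power of the bramble is therefore at least $k\kappa/(240\lambda)=\Omega(\sqrt m/L^{7/2})$. ∎

*Proof of Main Theorem 1.* By Theorem 1.1, we may apply Theorem 4.2 with $p=\sigma^*$ and $\psi(x)=c_0\sqrt x/\log^{7/2}x$ for a sufficiently small constant $c_0>0$. ∎
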